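\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathcal R}
\newcommand{\J}{\mathcal J}
\newcommand{\cc}{\mathsf c}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\textsc{Meromorphic Jacobi Forms and\\ Slow Growth in Every Index}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Keller and Quinones that slow growing weak Jacobi forms of weight zero exist in every index. Our constructions use Jacobi forms of half-integral index, and meromorphic Jacobi forms with prescribed poles at torsion points. We also determine exactly when slow growth occurs with central charge at least $6$, and we disprove the conjecture that the new slow growing forms with central charge less than $3$ are spanned by elliptic genera of ${\cal N}=2$ minimal models.
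\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Holography in three dimensions leads to a natural question about Jacobi forms. The elliptic genera of the symmetric products of a superconformal field theory are the coefficients of an infinite product \cite{DMVV}, which is determined by a single weak Jacobi form
\[
\varphi(\tau,z)=\sum_{k\geq 0,\ l\in\ZZ}c(k,l)q^ky^l
\]
of weight $0$ and some index $m$. For a typical $\varphi$ the number of light states grows as it does in string theory, but for special choices it grows at the much slower rate of supergravity \cite{BKKP}. Belin--Castro--Keller--M\"uhlmann \cite{BCKM1,BCKM2} traced the difference to the sums
\begin{equation}\label{eqn:f}
f(k,l):=\sum_{r\in\ZZ}c(kr,l-br),
\end{equation}
where $y^b$ is the term of $\varphi$ that plays the role of the vacuum. Call $l^2-4mk$ the \emph{polarity} of $q^ky^l$. Following Keller--Quinones \cite{KQ}, say that $\varphi$ is \emph{slow growing about $y^b$}, for a positive integer $b$, if it has no term of polarity greater than $b^2$ and $f$ is bounded. Write $\J^b_m$ for the space of such forms. We call $\cc:=6b^2/m$ the \emph{central charge}, and we call $\varphi$ \emph{normalised} if $c(0,b)=1$.

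The coefficients $c(k,l)$ grow exponentially, so slow growth demands a great deal of cancellation. Nevertheless, Conjecture 1 of \cite{KQ} asserts that non-zero slow growing forms exist in every index. (It permits $y^b$ to be replaced with a general polar term $q^ay^b$. We will not need this freedom.) The conjecture is verified for $m\leq78$ in \cite{KQ}, and infinite families of examples in special indices come from theta quotients and from ${\cal N}=2$ theories \cite{BBCHK,KQ,BBCH}.

The main objective of this work is to prove this conjecture. We show in Theorem \ref{thm:main} that \emph{for every $m\geq1$ there is a $b$ such that $\J^b_m$ contains a normalised form}.

The computations of \cite{KQ} rest on a term-by-term criterion from \cite{BCKM1}, called the $\alpha$-test. Say that $\varphi$ is \emph{tame} (about $y^b$) if it has no term of polarity greater than $b^2$, and passes this test:
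\begin{equation}\label{eqn:tame}
k+l\alpha+m\alpha^2\geq0\quad\text{whenever $c(k,l)\neq0$ and $\alpha\in\tfrac1b\ZZ$.}
\end{equation}
Tame forms are slow growing. The converse is asserted in \S3.1 of \cite{KQ}, and would give $\cc\leq6$ for normalised forms. It turns out to be false, because terms that violate (\ref{eqn:tame}) can cancel each other. The true bound is $\cc\leq 8$, and Theorem \ref{thm:large} shows that normalised forms exist for every pair $(m,b)$ with $6\leq\cc\leq8$ except $(3,2)$.

One may therefore also read the conjecture as a statement about tame forms. This is harder, and most of our work is devoted to it. Theorem \ref{thm:tame} provides \emph{a non-zero tame form in every index $m\geq80$}, and a normalised one for all $m$ outside a set of density zero.

A second conjecture, due to Belin--Benjamin--Castro--Harrison--Keller (see \S4.1 of \cite{BBCHK}), concerns small central charge. It states that if $b|m$ and $\cc<3$ then the slow growing forms are spanned by rescaled forms of smaller index together with rescaled elliptic genera of ${\cal N}=2$ minimal models. Theorem \ref{thm:minimal} gives a counterexample of index $84$, and shows that the codimension of this span is unbounded.

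Our approach comes from the work of Cheng--Duncan \cite{CD} on umbral moonshine. They use the factor $\eta^3/\vt$ to pass between weak Jacobi forms of weight $0$ and meromorphic Jacobi forms of weight $1$, whose index may be half-integral. They also describe the polar parts of the latter in terms of residues at torsion points and Eichler--Zagier operators. Slow growth is a condition at the $b$-torsion points, so we use the factor $\eta^3/\vt(\tau,bz)$, either once or twice. This raises the weight until the only obstructions to existence are constants or unary theta series. The polar decomposition itself is due to Zwegers \cite{Zw} and Dabholkar--Murthy--Zagier \cite{DMZ}, and \S9 of \cite{DMZ} studies weight $2$ forms with a double pole at the origin. Keller--Quinones suggested that the optimal weight $2$ forms of \cite{DMZ} might bear on their conjecture. The new point here is that simple poles at the other $b$-torsion points enter the obstructions through a Gram matrix, so that positivity can be used to remove them.

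The paper is organised as follows. In \S\ref{sec:mjf} we develop what we need about meromorphic Jacobi forms, and in particular compute the obstructions (see Theorem \ref{thm:obs}). The slow growing forms are constructed in \S\ref{sec:slow}. In \S\ref{sec:disc} we compare with the computations of \cite{KQ}, and comment on unitarity and on what remains open.

\section{Meromorphic Jacobi Forms and Torsion Points}\label{sec:mjf}

We set $\ex(x):=e^{2\pi ix}$, $q:=\ex(\tau)$, $y:=\ex(z)$ and $w:=2\pi iz$. We write $\|x\|$ for the distance from $x$ to $\ZZ$, and set $\delta_x:=1$ if $x\in\ZZ$ and $\delta_x:=0$ otherwise. Our conventions for Jacobi forms are those of \cite{EZ}, and those of \cite{CD} when the index is half-integral.

\subsection{Orders}\label{sec:mjf:ord}

For a function $\phi$ of index $n$ and $s=(\alpha,\beta)\in\QQ^2$ define
\[
(\phi|s)(\tau,z):=\ex\big(n(\alpha^2\tau+2\alpha z+\alpha\beta)\big)\,\phi(\tau,z+\alpha\tau+\beta).
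\]
Then $\phi|s|s'=\ex(n\det(s,s'))\,\phi|(s+s')$, and $\phi|s|\gamma=\phi|\gamma|(s\gamma)$ for $\gamma\in\SL_2(\ZZ)$. For the functions we consider, $\phi|(\alpha,0)$ expands near the real $z$-axis as a series in $q$ whose coefficients are rational functions of a root of $y$. Let $\ord_\alpha\phi$ be the least exponent of $q$ that occurs. This order function (cf. \cite{GSZ}) is additive on products. For $\phi=\sum c(k,l)q^ky^l$ holomorphic it is the minimum of $k+l\alpha+n\alpha^2$ over the terms of $\phi$. So a weak Jacobi form $\varphi$ of index $m$ has no term of polarity greater than $b^2$ exactly when $\ord_\alpha\varphi\geq-b^2/4m$ for all $\alpha$. It is tame if in addition $\ord_\alpha\varphi\geq0$ on $\frac1b\ZZ$.

Write $\eps_N=\eps_N(\alpha)$ for the distance from $\alpha$ to $\frac1N\ZZ$. We see that $\varphi$ is tame if, for some multiple $N$ of $b$,
\begin{equation}\label{eqn:parabola}
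\ord_\alpha\varphi\geq m\eps_N^2-b\eps_N\quad\text{for all $\alpha$.}
\end{equation}

Let $\vt(\tau,z):=\sum_{k\in\ZZ+1/2}(-1)^{k-1/2}q^{k^2/2}y^k$ and $\vt_a:=\vt(\tau,az)$. Then $\vt_a/\eta^3$ has weight $-1$ and index $a^2/2$, its zeros are simple and lie at the $a$-torsion points, and for $a>0$ we have
\begin{equation}\label{eqn:ordtheta}
\ord_\alpha(\vt_a/\eta^3)=\tfrac12(a^2\eps_a^2-a\eps_a).
\end{equation}

For non-zero integers $u,v$ we will use Kronecker's function
\[
F_{u,v}:=\frac{\eta^3\vt_{u+v}}{\vt_u\vt_v}.
\]
It is a meromorphic Jacobi form of weight $1$ and index $uv$, with at most simple poles, at the $u$-torsion and $v$-torsion points. Set $C(y):=\frac12\frac{y+1}{y-1}$. Set $C_x:=C$ for $x\in\ZZ$, and otherwise $C_x(y):=y^{\{x\}}/(y-1)$, where $\{x\}$ is the fractional part. Kronecker's expansion (see \S3 of \cite{Za}) gives
\begin{equation}\label{eqn:kron}
F_{u,v}|(\alpha,0)=\delta_{u\alpha}C_{v\alpha}(y^u)+\delta_{v\alpha}C_{u\alpha}(y^v)-\sum_{\substack{x\in u\alpha+\ZZ,\ x'\in v\alpha+\ZZ\\ xx'>0}}\sgn(x)\,q^{xx'}y^{vx+ux'}.
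\end{equation}
In particular $\ord_\alpha F_{u,v}\geq\|u\alpha\|\,\|v\alpha\|$, and this is at least $|uv|\eps_N^2$ if $u$ and $v$ divide $N$.

\begin{lem}\label{lem:quot}
\begin{enumerate}
\item If $u,v$ are positive divisors of $2b$ then $G_{u,v}:=\vt_{2b}F_{u,v}/\eta^3$ is a normalised tame form of index $2b^2+uv$.
\item If $u_1,v_1,u_2,v_2$ divide $b$ and $m=b^2+u_1v_1+u_2v_2>0$ then $\vt_b^2F_{u_1,v_1}F_{u_2,v_2}/\eta^6$ is a tame form of index $m$. It is normalised if the four divisors are positive.
\end{enumerate}
\end{lem}
\begin{proof}
The zeros of the theta factors cancel the poles. Adding orders gives (\ref{eqn:parabola}), with $N=2b$ and $N=b$ respectively. For $u,v>0$ the $q^0$ coefficient $C(y^u)+C(y^v)$ of $F_{u,v}$ tends to $1$ as $y\to\infty$, which gives the normalisation.
\end{proof}

\subsection{Slow Growth}\label{sec:mjf:slow}

The relation between slow growth and torsion points is due to \cite{BCKM1}. We record the two implications that we use. Recall from Theorem 1.3 of \cite{EZ} that if $\varphi$ has weight $0$ then $\varphi_s(\tau):=(\varphi|s)(\tau,0)$ is a modular function for a congruence subgroup.

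\begin{lem}\label{lem:slow}
Let $\varphi$ be a weak Jacobi form of weight $0$ and index $m$.
\begin{enumerate}
\item If $\varphi_s$ is constant for all $s\in\frac1b\ZZ^2$ then $f$ is bounded. In particular, tame forms are slow growing.
\item If $f$ is bounded and $m\neq b^2$ then $f(1,-b)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The number $f(k,l)$ is the coefficient of $q^{kl/b}$ in $\frac1b\sum_{j\bmod b}\ex(-jl/b)\varphi(\tau,(k\tau+j)/b)$. If the $\varphi_s$ are constant then each summand is a monomial in $q$, and $|f|\leq\max_s|\varphi_s|$. The maximum exists because $|\varphi_s|$ depends only on $s$ modulo $\ZZ^2$. If $\varphi$ is tame then the $\varphi_s$ are permuted by $\SL_2(\ZZ)$ and have no negative powers of $q$, so they are constant.

For the second claim note that $\varphi_{(1/b,0)}=\sum_lf(1,l)q^{l/b+m/b^2}$. If $f$ is bounded this is $O(1/\Im(\tau))$ as $\Im(\tau)\to0$. So it has no pole at any cusp, and is constant.
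\end{proof}

\subsection{Duality}\label{sec:mjf:dual}

For positive $M\in\frac12\ZZ$ and $r\in\ZZ+M$ set
\[
\theta_{M,r}:=\sum_{l\equiv r\bmod 2M}(-1)^{l-r}q^{l^2/4M}y^l.
\]
These agree with the theta functions of \S2.1 of \cite{CD} up to constants. Jacobi forms $\sum_rh_r\theta_{M,r}$ of weight $k$ correspond to vector-valued modular forms $h=(h_r)$ of weight $k-\frac12$. The terms of $h$ with positive exponent correspond to the terms $q^{k'}y^l$ with positive \emph{discriminant} $4Mk'-l^2$. Write $\{h,g\}$ for the constant term of $\sum_rh_rg_r$. We use the following known results.

\begin{description}
\item[(B)] (Borcherds, Theorem 3.1 of \cite{Bo}.) Let $\rho$ be a finite-dimensional representation of the metaplectic cover of $\SL_2(\ZZ)$ with finite image. Let $h$ be a finite sum of terms with non-positive exponents, which transforms correctly under $\tau\mapsto\tau+1$ and under the centre. Then $h$ is the non-positive part of a weakly holomorphic modular form of weight $k$ and type $\rho$ if and only if $\{h,g\}=0$ for every holomorphic modular form $g$ of weight $2-k$ and type $\rho^*$.
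\item[(SS)] (Serre--Stark \cite{SS}.) Holomorphic modular forms of weight $\frac12$ for $\Gamma(N)$ are linear combinations of unary theta series. In particular, a prime not dividing $2N$ occurs to an even power in each non-zero exponent of such a form.
\item[(Sk)] (Skoruppa \cite{Sk}, see also \S2 of \cite{BS}.) For a positive integer $n$ and $t|n$ let
\[
\phi|\W(t):=\frac1t\sum_{s\in(\frac1t\ZZ/\ZZ)^2}\phi|s
\]
be the Eichler--Zagier operator of index $n$. The holomorphic modular forms of weight $\frac12$ that transform like $(\theta_{n,r}(\tau,0))_r$ are spanned by the $\Theta_t:=\big((\theta_{n,r}|\W(t))(\tau,0)\big)_r$.
\end{description}

From now on $t'$ denotes $n/t$. The function $\theta_{n,r}|\W(t)$ is the sum of the $\theta_{n,r'}$ with $r'\equiv-r\bmod2t$ and $r'\equiv r\bmod2t'$. So $\Theta_t=\Theta_{t'}$, and the component $r=0$ of $\Theta_t$ has constant term $1$.

\subsection{Residues}\label{sec:mjf:res}

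Fix positive integers $b$ and $n$, and set $\Lambda:=\frac1b\ZZ^2$. A \emph{residue system} is a family $R=(R_s)_{s\in\Lambda}$ of holomorphic modular forms of weight $1$ such that
\[
R_s|_1\gamma=R_{s\gamma},\qquad R_{s+s'}=\ex(n\det(s,s'))R_s
\]
for $\gamma\in\SL_2(\ZZ)$ and $s'\in\ZZ^2$. In particular $R_{-s}=-R_s$. Write $\R$ for the space of residue systems, and $\rho_s$ for the constant term of $R_s$. Then
\[
\langle R,\tilde R\rangle:=\sum_{s\in\Lambda/\ZZ^2}\rho_s\overline{\tilde\rho_s}
\]
is a positive semi-definite Hermitian form on $\R$.

Let $R^{u,v}_s$ be the coefficient of $w^0$ in the Laurent expansion of $F_{u,v}|s$ at $z=0$. If $uv\equiv n\bmod b$ then $R^{u,v}$ is a residue system. Indeed, $F_{u,v}|s$ has at most a simple pole, so this coefficient is modular, and it is holomorphic at the cusps by (\ref{eqn:kron}). Kronecker's formula for $F_{u,v}$ as a lattice sum (see Chapter VIII of \cite{We}) shows that each $R^{u,v}_s$ is a linear combination of Hecke's Eisenstein series of weight $1$. Such a combination is zero if it vanishes at all cusps \cite{He}. Hence \emph{the form $\langle\cdot,\cdot\rangle$ is positive definite on the span of the $R^{u,v}$}.

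For integers $j$, $N>0$ and $K>0$, with $N|b$, we read off from (\ref{eqn:kron}) that
\begin{equation}\label{eqn:coef}
\text{the coefficient of $q^{K/N^2}$ in $R^{u,v}_{(j/N,0)}$ is}\quad-\sum_{\substack{x,x'\in\ZZ,\ xx'=K\\ (x,x')\equiv(ju,jv)\bmod N}}\sgn(x).
\end{equation}

\begin{lem}\label{lem:dim}
We have $\dim\R\geq\frac18\big(b-\gcd(b,24)\big)$.
\end{lem}
\begin{proof}
The space $\R$ is the direct sum over $N|b$ of the spaces $\R_N$ of systems supported on the points of exact order $N$ in $\Lambda/\ZZ^2$. Let $U:=(\ZZ/N\ZZ)^\times$. It suffices to prove $\dim\R_N\geq|U|/8$ when $N\nmid24$.

Set $g:=\gcd(n,N)$ and choose $u_0\in U$ with $gu_0\equiv n\bmod N$. For each $u$ in a set of representatives of $U/\{\pm1\}$ choose $v\neq0$ with $uv\equiv n\bmod N$. Restricting $R^{u,v}$ to the points of order $N$ gives an element of $\R_N$. Suppose that these elements satisfy a linear relation with coefficients $a(u)$, and extend $a$ to an odd function on $U$. Apply (\ref{eqn:coef}) with $j\in U$ and $K=gp$, where $p\equiv j^2u_0\bmod N$ is prime. As $x$ must be a unit modulo $N$, only $x=\pm1$ and $x=\pm p$ contribute. We obtain $a(j^{-1})+a(ju_0)=0$.

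So $a$ changes sign under the involution $u\mapsto u_0u^{-1}$. Therefore $\dim\R_N$ is at least the dimension of the space of odd functions that are invariant under this involution, which is
\[
\tfrac14\big(|U|+\#\{u:u^2=u_0\}-\#\{u:u^2=-u_0\}\big).
\]
For $N\nmid24$ squaring is not trivial on $U$, so the last set has at most $|U|/2$ elements.
\end{proof}

\subsection{Polar Parts}\label{sec:mjf:polar}

Let $\lambda\in\CC$ and $R\in\R$. We consider meromorphic Jacobi forms $\Psi$ of weight $2$ and index $n$ such that $\vt_b^2\Psi/\eta^6$ is a weakly holomorphic Jacobi form, and
\begin{equation}\label{eqn:poles}
\Psi|s=\lambda\,\delta_\alpha\delta_\beta\,w^{-2}+R_s\,w^{-1}+O(1)\quad\text{for $s=(\alpha,\beta)\in\Lambda$.}
\end{equation}

Such a $\Psi$ always exists. To see this take a multiple $N\geq3$ of $b^2$. Weakly holomorphic Jacobi forms of weight $2$ and index $n$ for $\Gamma(N)$ are the regular sections of a line bundle on the universal elliptic curve over $Y(N)$ (cf. \cite{Kr}). This bundle has degree $2n>0$ on the fibres, and $Y(N)$ is affine, so its first cohomology vanishes. Hence the principal part (\ref{eqn:poles}) is attained by a form for $\Gamma(N)$. The principal part is invariant under $\SL_2(\ZZ)$, so we may average.

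For $\alpha\notin\frac1b\ZZ$ let $\sum c_\alpha(k,l)q^ky^l$ be the Fourier expansion of $\Psi$ on $\Im(z)=\alpha\Im(\tau)$. For $\alpha\in\frac1b\ZZ$ let $c_\alpha$ be the mean of the values on the two sides. Following \S8 of \cite{DMZ} define the \emph{finite part} and the \emph{polar part} of $\Psi$ by
\[
\Psi^F:=\sum_{k,l}c_{-l/2n}(k,l)q^ky^l=\sum_{r\bmod2n}h_r\theta_{n,r},\qquad\Psi^P:=\Psi-\Psi^F.
\]
The $h_r$ are Laurent series in $q^{1/4n}$ with $h_r=h_{-r}$. Let $L_\alpha(y)$ be the coefficient of $q^0$ in $\Psi^P|(\alpha,0)$.

\begin{lem}\label{lem:polar}
We have $\ord_\alpha\Psi^P\geq n\eps_b^2$ for all $\alpha$. In particular $L_\alpha=0$ for $\alpha\notin\frac1b\ZZ$. If $\alpha\in\frac1b\ZZ$, $0\leq\alpha<1$ and $n\alpha\in\ZZ$ then
\begin{equation}\label{eqn:L}
L_\alpha(y)=\lambda\,\delta_\alpha\frac{y}{(1-y)^2}+\sum_{\beta\in\frac1b\ZZ/\ZZ}\ex(n\alpha\beta)\,\rho_{(\alpha,\beta)}\,C(y\ex(-\beta)).
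\end{equation}
\end{lem}
\begin{proof}
Fix $(k,l)$ and set $p(x):=k+lx+nx^2$. This is smallest at $x=-l/2n$. The coefficient of $q^ky^l$ in the expansion of $\Psi^P$ at height $\alpha$ is a sum of jumps (or half jumps) of $c_x(k,l)$, taken at the points $x\in\frac1b\ZZ$ between $-l/2n$ and $\alpha$. By the residue theorem the jump at $x$ is the coefficient of $q^{p(x)}$ in a linear combination of $\lambda$ and the $R_{(x,\beta)}$. So it vanishes unless $p(x)\geq0$. In that case $p(\alpha)\geq p(x)+n(\alpha-x)^2\geq n\eps_b^2$. This proves the first claim.

Now let $\alpha$ be as in (\ref{eqn:L}), and expand on either side of height $\alpha$. A term with $p(\alpha)=0$ can only come from the jump at $x=\alpha$, and it contributes $y^{l+2n\alpha}$ to $L_\alpha$. So the expansion of $L_\alpha$ in $|y|<1$ has no negative powers of $y$, its expansion in $|y|>1$ has no positive powers, and the two constant terms are opposite. A rational function that is finite at $0$ and $\infty$, with opposite values there, is determined by its principal parts. The right-hand side of (\ref{eqn:L}) is such a function, and it has the principal parts required by (\ref{eqn:poles}).
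\end{proof}

Let $V$ be the space of all $\Psi$ as above, for varying $\lambda$ and $R$, such that for some $\kappa\in\CC$ every term of $\Psi^F-\kappa\theta_{n,0}$ has positive discriminant.

\begin{thm}\label{thm:obs}
A triple $(\kappa,\lambda,R)$ arises from an element of $V$ if and only if
\begin{equation}\label{eqn:obs}
2\kappa=\frac\lambda6(t+t')-\langle R,R^{t,t'}\rangle\quad\text{for all $t|n$.}
\end{equation}
\end{thm}
\begin{proof}
Choose any $\Psi$ satisfying (\ref{eqn:poles}). The other choices differ from it by weakly holomorphic Jacobi forms, and these only change $\Psi^F$. By (B) and (Sk) we can reduce the non-positive part of $h$ to the constant term $\kappa$ in $h_0$ if and only if $\{h,\Theta_t\}=\kappa$ for all $t|n$. So we must compute $\{h,\Theta_t\}$.

The function $\Psi|\W(t)$ is an even meromorphic Jacobi form of weight $2$ and index $n$, so it has an expansion $\frac\lambda tw^{-2}+T(\tau)+O(w^2)$. Divide it by the $n$-th power of $\vt_1^2/\eta^6=w^2(1+\frac1{12}E_2w^2+\cdots)$ to get a form of index $0$. This shows that $T-\frac{\lambda t'}{12}E_2$ is a weakly holomorphic modular form of weight $2$ for $\SL_2(\ZZ)$. Such a form has no constant term, so the constant term of $T$ is $\lambda t'/12$.

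The contribution of $\Psi^F$ to this constant term is $\{h,\Theta_t\}$. The contribution of $\Psi^P$ is the coefficient of $w^0$ in
\[
\frac1t\sum_{\alpha,\beta'\in\frac1t\ZZ/\ZZ}\ex(-n\alpha\beta')\,L_\alpha(y\ex(\beta')).
\]
By Lemma \ref{lem:polar} this coefficient is $-\lambda t/12+\sum_{s\in\Lambda/\ZZ^2}\rho_s\xi_t(s)$, where
\[
\xi_t(\alpha,\beta):=\frac{\delta_{t\alpha}}t\sum_{\beta'\in\frac1t\ZZ/\ZZ}\ex(n\alpha(\beta-\beta'))\,C(\ex(\beta'-\beta)),
\]
and $C(1)$ is to be read as $0$. Thus
\begin{equation}\label{eqn:pair}
\{h,\Theta_t\}=\frac\lambda{12}(t+t')-\sum_{s\in\Lambda/\ZZ^2}\rho_s\xi_t(s).
\end{equation}

On the other hand, for $t\alpha\in\ZZ$ we have the partial fraction expansion
\[
C_{t'\alpha}(y^t)=\frac1t\sum_{\beta'\in\frac1t\ZZ/\ZZ}\ex(n\alpha\beta')\,C(y\ex(-\beta')).
\]
Insert this into (\ref{eqn:kron}) and use $\overline{C(\ex(x))}=C(\ex(-x))$. We find that the constant term of $R^{t,t'}_s$ is the complex conjugate of $\xi_t(s)+\xi_{t'}(s)$. Since $\Theta_t=\Theta_{t'}$, adding the equations (\ref{eqn:pair}) for $t$ and $t'$ shows that $2\{h,\Theta_t\}$ is the right-hand side of (\ref{eqn:obs}).
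\end{proof}

\begin{prop}\label{prop:phi}
Let $n\leq2b$ and $\Psi\in V$. Then $\varphi:=\vt_b^2\Psi/\eta^6$ is a weak Jacobi form of weight $0$ and index $m=b^2+n$, with $c(0,b)=\kappa$. It is tame if $n^2\leq3m$, or if $\Psi^F$ has no term of discriminant $3$.
\end{prop}
\begin{proof}
Write $\Psi=\Psi^P+\kappa\theta_{n,0}+\Psi'$. We have $\ord_\alpha\theta_{n,0}=n\|\alpha\|^2\geq n\eps_b^2$. So by Lemma \ref{lem:polar} and (\ref{eqn:ordtheta}) the contribution of the first two summands to $\varphi$ satisfies (\ref{eqn:parabola}).

The terms of $\Psi'$ have positive discriminant, congruent to $0$ or $3$ modulo $4$. If $\Delta$ is the least one that occurs then $\ord_\alpha\Psi'\geq\Delta/4n$. So the contribution of $\Psi'$ to $\varphi$ has positive order on $\frac1b\ZZ$, and order at least $\Delta/4n-1/4$ everywhere. The latter is at least $-b^2/4m$ when $\Delta m\geq n^2$. This holds for $\Delta\geq4$ because $n\leq2b$.

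Finally, the coefficient of $q^0$ in $\varphi$ is $(y^b-2+y^{-b})(\kappa+L_0(y))$, and $L_0(\infty)=\frac12\sum_\beta\rho_{(0,\beta)}=0$ because $R$ is odd.
\end{proof}

\section{Slow Growing Forms}\label{sec:slow}

We now give the constructions. Write $\phi_{0,1}=y+10+y^{-1}+O(q)$ and $\phi_{0,2}=y+4+y^{-1}+O(q)$ for the standard weak Jacobi forms of weight $0$ and indices $1$ and $2$. Both are tame about $y$, because the only polar terms in these indices are equivalent to $y$ or $y^2$. Note also that if $\varphi$ is tame about $y^b$ then $\varphi(\tau,dz)$ is tame about $y^{db}$.

\subsection{Central Charge Between $5$ and $8$}\label{sec:slow:large}

Here we remove one factor $\vt_b/\eta^3$. What remains has weight $1$ and index $M:=m-b^2/2$, which is half-integral when $b$ is odd.

\begin{thm}\label{thm:large}
\begin{enumerate}
\item Let $\cc\geq6$. Then $\J^b_m$ contains a normalised form if and only if $\cc\leq8$ and $(m,b)\neq(3,2)$.
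\item Let $5\leq\cc<6$, and suppose that some prime not dividing $6(2m-b^2)$ divides $5b^2-4m$ to an odd power. Then $\J^b_m$ contains a normalised form.
\end{enumerate}
\end{thm}
\begin{proof}
If $\cc=6$ we may take $\phi_{0,1}(\tau,bz)$. Suppose that $\cc>6$ and $\varphi\in\J^b_m$. Lemma \ref{lem:slow} gives
\[
\sum_{r\geq0}c(r,-b(r+1))=0.
\]
For $r\geq1$ the $r$-th term has polarity greater than $b^2$ when $(r+2)b^2>4m$. So the terms with $r\geq2$ vanish, and
\begin{equation}\label{eqn:cancel}
c(1,2b)=-c(0,b).
\end{equation}
If $\cc>8$ then $c(1,2b)=0$ too. If $(m,b)=(3,2)$ then $c(1,4)=c(0,2)$ by elliptic invariance. In both cases $c(0,b)=0$.

For existence take $j:=6$ in the first part, where now $6<\cc\leq8$ and hence $b\geq3$. Take $j:=5$ in the second part. In both cases
\[
\cc\geq j,\qquad2M>b,\qquad x_0:=\frac{b^2}{4M}\leq1,\qquad\nu:=\frac{b^2}{16M}-\frac{j-3}{24}>0.
\]
Set $\Psi_0:=q^{-\nu}(\theta_{M,b/2}-\theta_{M,-b/2})$. This is odd in $z$, and its $q$-exponents lie in $\frac{j-3}{24}+\ZZ$.

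We claim that there is a weakly holomorphic Jacobi form $\psi$ of weight $1$ and index $M$ such that every term of $\eta^{j-3}\psi-\Psi_0$ has positive discriminant. The theta coefficients of $\eta^{j-3}\psi$ have weight $j/2-1$. So by (B) the obstructions are holomorphic forms of weight $3-j/2$ in which $q^\nu$ occurs. For $j=6$ these forms are constant, so there are none. For $j=5$ they have weight $\frac12$, and level divisible only by primes dividing $6(2m-b^2)$. Since $\nu=(5b^2-4m)/48M$, our hypothesis and (SS) show that there are none in this case either.

Set $\varphi:=\vt_b\psi/\eta^3$. This has weight $0$ and index $m$, and vanishes at all $b$-torsion points. The contribution of $\eta^{j-3}\psi-\Psi_0$ to $\varphi$ has order at least $-j/24\geq-b^2/4m$. With $x:=b\alpha$, the order of the contribution $\vt_b\Psi_0/\eta^j$ is at least
\[
\tfrac12\dist(x,\tfrac12+\ZZ)^2+\tfrac M{b^2}\dist(x,\pm x_0+\ZZ)^2-\nu-\tfrac j{24}.
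\]
As $0<x_0\leq1$, no point of $\frac12+\ZZ$ is closer to $x_0$ than $\frac12$ is. So this expression is at least the minimum over $x$ of
\[
\tfrac12(x-\tfrac12)^2+\tfrac M{b^2}(x-x_0)^2-\nu-\tfrac j{24}=\tfrac m{b^2}x^2-x,
\]
which is $-b^2/4m$. Thus $\varphi$ has no term of polarity greater than $b^2$. It is weak because $b^2/4m<1$, and it lies in $\J^b_m$ by Lemma \ref{lem:slow}.

It follows that $\psi$ has no negative powers of $q$. The terms $q^{(j-3)/24}y^l$ of $\eta^{j-3}\psi$ with $|l|\geq b/2$ have negative discriminant, so they come from $\Psi_0$. Since $2M>b$ they are $q^{(j-3)/24}(y^{b/2}-y^{-b/2})$. Hence $c(0,b)=1$.
\end{proof}

A simple example with $\cc>6$ is $\phi_{0,1}(\tau,2z)\,\vt_3/\vt_1$, which lies in $\J^3_8$. Its terms $y^{-3}$ and $-qy^{-6}$ both violate (\ref{eqn:tame}) at $\alpha=\frac13$, but they cancel in (\ref{eqn:f}).

\subsection{Central Charge Just Below $6$}\label{sec:slow:tame}

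To obtain tame forms we remove two factors $\vt_b/\eta^3$ and solve (\ref{eqn:obs}). For this we need to know when divisors of $n$ coincide modulo $b$.

\begin{lem}\label{lem:div}
Suppose that $0<n<b$, or that $b\geq9$ and $0<n<2b$. Let $d,t$ be positive divisors of $n$.
\begin{enumerate}
\item If $(d,d')\equiv(t,t')\bmod b$ and $d\neq t$ then $n=b+1$ and $\{d,t\}=\{1,n\}$.
\item If $(d,d')\equiv-(t,t')\bmod b$ then, up to exchanging $d$ with $t$ and replacing $(d,t)$ with $(d',t')$, the triple $(n,d,t)$ is one of
\[
(b-1,1,b-1),\quad(2b-1,1,2b-1),\quad(2b-2,1,b-1),\quad(2b-4,2,b-2).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Proper divisors of $n$ are less than $b$. So in the first case one of $d,t$ is $n$, and likewise one of $d',t'$ is $n$. The claim follows.

In the second case we may assume that $dt\leq n$ and $d\leq t$. Then $d+t\geq b>dt/2$, so $(d-2)(t-2)<4$. If $d\geq3$ then $b\leq8$ and $n\geq9$, contrary to hypothesis. If $d=1$ then $t$ is $b-1$ or $2b-1$, and if $d=2$ then $t=b-2$. Since $n$ is a multiple of $t$ with $dt\leq n<2b$, the hypothesis leaves only the listed triples.
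\end{proof}

\begin{prop}\label{prop:solve}
Let $b,n$ be as in Lemma \ref{lem:div}. If $b$ is even assume also that $n\neq2b-2$ and $n\neq2b-4$. Then $V$ contains a form with $\kappa=1$.
\end{prop}
\begin{proof}
Let $D$ be the set of divisors $t\leq\sqrt n$ of $n$. By Theorem \ref{thm:obs} we must show that the constant vector lies in the image of the linear map
\[
(\lambda,R)\mapsto\big(\tfrac\lambda6(t+t')-\langle R,R^{t,t'}\rangle\big)_{t\in D}.
\]
Let $(a_t)$ be orthogonal to this image. Then $\sum a_t(t+t')=0$, and $S:=\sum a_tR^{t,t'}$ satisfies $\langle R,S\rangle=0$ for all $R$. Taking $R=S$ and using positivity we get $S=0$. We have to deduce that $\sum a_t=0$.

Suppose first that $\gcd(b,n)>1$. Then neither coincidence of Lemma \ref{lem:div} occurs. So by (\ref{eqn:coef}) the coefficient of $q^{n/b^2}$ in $R^{t,t'}_{(1/b,0)}$ is $-1$ for every $t$. Thus $S=0$ gives $\sum a_t=0$.

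Now suppose that $\gcd(b,n)=1$, and fix $t\in D$. Apply (\ref{eqn:coef}) with $N=b$, with $jt\equiv1\bmod b$, and with $K$ a prime congruent to $j^2n$ modulo $b$. We obtain
\[
\sum_{d\in D}a_d\big(\chi(d)+\chi(d')\big)=0,\qquad\text{where }\chi(x):=\delta_{(x-t)/b}-\delta_{(x+t)/b}.
\]
Here $d\equiv\pm t$ implies $d'\equiv\pm t'$, so Lemma \ref{lem:div} applies. It shows that this equation says $a_t=0$, with the following exceptions. It is vacuous for $t=1$ when $n$ is $b-1$ or $2b-1$. It is vacuous for $t=2$ when $n=2b-4$ and $b\geq9$. It says $a_1=a_2$ for $t\in\{1,2\}$ when $n=2b-2$. In all cases $(a_t)$ is a multiple of a vector with non-negative entries. So $\sum a_t(t+t')=0$ forces every $a_t$ to vanish.
\end{proof}

\begin{thm}\label{thm:tame}
Let $m\geq80$, and set $b:=\lfloor\sqrt m\rfloor$ and $n:=m-b^2$. Then $\J^b_m$ contains a non-zero tame form. It contains a normalised tame form, except possibly in the following two cases:
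\begin{enumerate}
\item $b$ is even and $n=2b-2$;
\item $n^2>3m$ and $-3$ is a square modulo $4n$.
\end{enumerate}
These cases cover a set of indices $m$ of density zero.
\end{thm}
\begin{proof}
We have $0\leq n\leq2b$. For $n=0$ take $\phi_{0,1}(\tau,bz)$. For $n=2b$, which includes $m=80$, take $\vt_b^2F_{1,b}^2/\eta^6$ (cf. Lemma \ref{lem:quot}). So we may assume $b\geq9$ and $0<n<2b$.

If $b$ is even and $n=2b-2$ take the non-zero form $\vt_b^2F_{2,b}F_{2,-1}/\eta^6$. If $b$ is even and $n=2b-4$ take $\varphi(\tau,2z)$, where $\varphi$ is the normalised tame form that Propositions \ref{prop:solve} and \ref{prop:phi} attach to the pair $(b/2,\,b/2-1)$ in place of $(b,n)$. For all other $n$ these two propositions give a normalised form directly. It is tame unless we are in the second case, since terms of discriminant $3$ exist only if $-3$ is a square modulo $4n$.

So suppose that we are in the second case. Then $n=n_1$ or $n=3n_1$, where $n_1>1$ is a product of primes congruent to $1$ modulo $3$. Let $\omega$ be the number of distinct primes dividing $n_1$, and let $\sigma_0$ be the divisor counting function. The congruence $r^2\equiv-3\bmod4n$ has $2^{\omega-1}$ solutions $\pm r$ modulo $2n$. So it takes $2^{\omega-1}$ linear conditions on $V$ to remove the terms of discriminant $3$. Also (\ref{eqn:obs}) consists of $\lceil\sigma_0(n)/2\rceil$ equations in $2+\dim\R$ unknowns. We therefore obtain a non-zero tame form if
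\begin{equation}\label{eqn:count}
2+\dim\R>B(n):=\lceil\sigma_0(n)/2\rceil+2^{\omega-1}.
\end{equation}

We have $n(n-3)>3b^2$, and $n<2b$ is odd. For $b=12$ this forces $n=23$, and for $b=24$ it forces $n\in\{45,47\}$. None of these has the required shape, so $b\nmid24$. Lemma \ref{lem:dim} now gives $\dim\R\geq b/16>n/32$. Thus (\ref{eqn:count}) holds whenever $B(n)\leq2+n/32$.

If $n$ is prime then $B(n)=2$. If $n=3n_1$ with $n_1$ prime then $B(n)=3$, which suffices unless $n=21$. In that case $b=11$, and Lemma \ref{lem:dim} gives $\dim\R>1$ as required. If $n_1$ is composite we use $B(n)\leq\sigma_0(n)\leq2+n/32$. The second inequality holds when $n$ is a product of two primes congruent to $1$ modulo $3$, for then $n=49$ or $n\geq91$. It persists on multiplying $n$ by an odd prime, since this at most doubles $\sigma_0(n)$ and at least triples $n$. This proves (\ref{eqn:count}).

For the last statement note that the integers with no prime factor congruent to $2$ modulo $3$ have density zero. So only $o(b)$ of the $2b+1$ values of $n$ are exceptional.
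\end{proof}

\subsection{Every Index}\label{sec:slow:all}

\begin{thm}\label{thm:main}
For every $m\geq1$ there is a positive integer $b$ and a weak Jacobi form of weight $0$ and index $m$ that is slow growing about $y^b$ and has $c(0,b)=1$. In particular, Conjecture 1 of \cite{KQ} is true.
\end{thm}
\begin{proof}
Theorem \ref{thm:large} applies with $b=\lceil\sqrt m\rceil$ unless $3b^2>4m$ or $m=3$. As $m>(b-1)^2$, this leaves only
\[
m\in\{2,3,5,6,10,11,17,18,26\}.
\]
For $m=2$ take $\phi_{0,2}$. For $m=3$ and $m=6$ take $\vt_b^2F_{1,1}^2/\eta^6$ with $b=1$ and $b=2$, respectively. Each remaining value is $b^2+n$ with $0<n<b$ and $n\leq2$, so Propositions \ref{prop:solve} and \ref{prop:phi} apply.
\end{proof}

\subsection{Central Charge Below $3$}\label{sec:slow:min}

The elliptic genus of an ${\cal N}=2$ minimal model becomes a weak Jacobi form after a rescaling of $z$. By (3.6) and (3.8) of \cite{BBCHK} the smallest rescalings have the following indices. For $A_{k+1}$ the index is $k(k+2)/2$ if $k$ is even, and $2k(k+2)$ if $k$ is odd. For $D_{k/2+2}$ it is $k(k+2)/8$ if $4|k$, and $k(k+2)/2$ if $k\equiv2\bmod4$. For $E_6$, $E_7$ and $E_8$ it is $60$, $36$ and $105$, respectively.

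Let $\mathcal M_m$ be the span of those among these forms that have index $m$, together with all weak Jacobi forms of weight $0$ and index $m$ of the shape $\phi(\tau,dz)$ with $d>1$. Here we even allow $\phi$ to have half-integral index. The conjecture of \S4.1 of \cite{BBCHK} predicts that $\mathcal M_m$ contains every normalised tame form with $b|m$ and $\cc<3$.

\begin{thm}\label{thm:minimal}
The theta quotient $\vt_{12}\vt_7/\vt_3\vt_4$ is a normalised tame form with $(m,b)=(84,6)$ and $\cc=18/7$, and it does not belong to $\mathcal M_{84}$. Moreover, as $(m,b)$ ranges over the pairs with $b|m$ and $\cc<3$, the dimension of the span of the normalised tame forms modulo $\mathcal M_m$ is unbounded.
\end{thm}
\begin{proof}
The quotient is the form $G_{3,4}$ of Lemma \ref{lem:quot} with $b=6$. In general the coefficient of $q^0$ in $G_{u,v}$ is
\begin{equation}\label{eqn:Gq0}
(y^b-y^{-b})\Big(1+\sum_{k\geq1}y^{-ku}+\sum_{k\geq1}y^{-kv}\Big).
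\end{equation}
So in $G_{3,4}$ the coefficients of $y^5$ and $y^3$ are $0$ and $1$. A form $\phi(\tau,dz)$ of index $84$ with $d>1$ has $d=2$, and $\phi$ has index $21$, so it involves only even powers of $y$. The only minimal model in our list with index $84$ is $A_{13}$. Its genus is $\vt_{13}/\vt_1$, in which $y^5$ and $y^3$ both have coefficient $1$. So these two coefficients agree for every element of $\mathcal M_{84}$, and $G_{3,4}\notin\mathcal M_{84}$.

Next let $b$ be odd and such that $m=b(2b+1)$ is square-free. An elementary sieve provides such $b$ among the multiples of any given odd square-free integer, so $\sigma_0(b)$ is unbounded. We have $\cc=6b/(2b+1)<3$. There are no forms $\phi(\tau,dz)$ of index $m$ with $d>1$. Since $m$ is odd, only one model of type $D$, and possibly $E_8$, can have index $m$. So $\dim\mathcal M_m\leq2$. On the other hand, the $G_{u,v}$ with $uv=b$ and $u<v$ are normalised tame forms of index $m$. They are linearly independent, because (\ref{eqn:Gq0}) begins $y^b+y^{b-u}$. There are $\sigma_0(b)/2$ of them, and this completes the proof.
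\end{proof}

\section{Discussion}\label{sec:disc}

We close with a check on our results, and some remarks on their scope.

\vspace{12pt}
\noindent{\em Comparison with Computations}
\vspace{4pt}

The dimensions of the spaces of tame forms are tabulated for $m\leq61$ in \S3.1 of \cite{KQ}, and this allows a test of Theorem \ref{thm:obs}. Take $b=7$, and $n\leq12$ prime to $7$. The span of the $R^{u,v}$ has dimension $2$ if $n$ is a square modulo $7$, and dimension $1$ otherwise. Counting unknowns minus equations in (\ref{eqn:obs}) we get
\[
3,\ 3,\ 2,\ 2,\ 2,\ 1,\ 2,\ 2,\ 1,\ 3,\ 0
\]
for $m=50,\dots,55,57,\dots,61$. These are exactly the tabulated values. The final zero shows that Theorem \ref{thm:tame} needs some lower bound on $m$.

\vspace{12pt}
\noindent{\em Unitarity}
\vspace{4pt}

Our results concern Jacobi forms, and we do not claim that the forms are elliptic genera of conformal field theories. Indeed, by (\ref{eqn:cancel}) a normalised slow growing form with $\cc>6$ contains the term $qy^{2b}$. In an ${\cal N}=2$ theory whose vacuum is represented by $y^b$, spectral flow would take this term to a Neveu--Schwarz state of weight $1-\cc/12$ and charge $\cc/6$. Such a state violates the unitarity bound. So the inequality $\cc\leq6$ of \cite{BCKM2,BBCHK} remains valid for unitary theories, although it does not follow from slow growth alone.

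\vspace{12pt}
\noindent{\em Remaining Questions}
\vspace{4pt}

The computations of \cite{KQ} reach $m=78$, and Theorem \ref{thm:tame} begins at $m=80$. In index $79$ Theorem \ref{thm:large} gives normalised slow growing forms, but we do not know if there is a non-zero tame one. Nor do we know if the tame forms can be normalised in the two exceptional cases of Theorem \ref{thm:tame}. Finally, Theorem \ref{thm:minimal} reopens the classification problem for $\cc<3$. Any answer to it will have to include the theta quotients $G_{u,v}$.

\end{document}
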